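\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\title{On the cut and project structure of ($-\beta$)-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all but finitely many Pisot numbers $\beta$ of each degree, we show that the $(-\beta)$-integers form a regular model set and that the associated Rauzy fractals form a tiling.
It suffices that $\beta \ge 2^{20d}$, where $d$ is the degree, and $\beta$ need not be a unit.
The tiling property holds for the maps $x \mapsto \pm\beta x \bmod 1$ on every interval of length one.
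\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the question whether the integers of a numeration system with negative Pisot base come from a cut and project scheme.
A \emph{Pisot number} is an algebraic integer $\beta > 1$ whose other conjugates lie in the open unit disc.

We first recall the situation for positive bases.
The $\beta$-integers are defined by means of the map $x \mapsto \beta x - \lfloor \beta x \rfloor$ on $[0,1)$, and serve as models of quasicrystals~\cite{BFGK}.
Thurston~\cite{Thurston} attached to this map a collection of compact sets, now called \emph{Rauzy fractals}.
They cover almost every point of the ambient space the same number of times, see \cite{KS,MS}, and the difficulty is to show that this number is~$1$.
This was the Pisot conjecture for $\beta$-substitutions, which was proved by Barge~\cite{Barge}.

For negative bases, Ito and Sadahiro~\cite{IS} introduced the map
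\[
T_{-\beta}(x) = -\beta x - \big\lfloor \tfrac{\beta}{\beta+1} - \beta x \big\rfloor \qquad \big(x \in \big[\tfrac{-\beta}{\beta+1}, \tfrac{1}{\beta+1}\big)\big),
\]
and the set of \emph{$(-\beta)$-integers} is
\[
\Z_{-\beta} = \bigcup_{n\ge0} (-\beta)^n\, T_{-\beta}^{-n}(0)\,.
\]
Steiner~\cite{Steiner} described this set by a fixed point of an anti-morphism.
He concluded by asking about the corresponding tilings for Pisot units, and whether $\Z_{-\beta}$ is a cut and project set.

The published results that we know of concern particular families of bases.
Mas\'akov\'a and V\'avra~\cite{MV} treated quadratic Pisot units.
Dombek, Mas\'akov\'a and V\'avra~\cite{DMV} determined the bases for which the $\beta$- and $(-\beta)$-integers are coded by conjugate morphisms.
Krčm\'arikov\'a, Steiner and V\'avra~\cite{KSV} gave classes of Pisot numbers with the related negative finiteness property.

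Barge's proof uses that all branches of the map increase from the fixed point~$0$, so it does not apply to $T_{-\beta}$.
His theorem also depends on the position of the interval.
On $[-\frac12,\frac12)$, the map $x \mapsto \beta x \bmod 1$ gives a double tiling for the Tribonacci number, as shown by Kalle and Steiner~\cite{KS}, and Hejda~\cite{Hejda} obtained arbitrarily large covering degrees in this way.

We show that, in each degree, such failures are confined to finitely many bases.
Let $\beta \ge 2^{20d}$ be a Pisot number of degree~$d$, and consider $x \mapsto \pm\beta x \bmod 1$ on any interval of length one.
We prove that almost every orbit merges with every orbit starting in the same class modulo $\Z[\beta]$ (Theorem~\ref{t:merge}), and deduce that the Rauzy fractals tile (Theorem~\ref{t:tiling}).
In particular, $\Z_{-\beta}$ is a regular model set and has pure point diffraction (Theorem~\ref{t:main}).
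No assumption is made on the norm of~$\beta$, on the position of its conjugates in the disc, or on the orbits of the endpoints.
The bases $\beta < 2^{20d}$ are not covered.

The proof starts from maximal sets of points that never merge, as in the work of Barge and Diamond~\cite{BD} and of Barge and Kwapisz~\cite{BK}.
We take differences of such sets, and obtain formal sums of points that vanish under iteration.
To these sums we attach continuous functions, one of which is not constant.
If the theorem fails, then the function is constant for every sum with few terms.
Certain products of difference operators turn an arbitrary sum into one with few terms, and an argument with two incommensurable periods then gives a contradiction.

\section{Merging of orbits} \label{sec:merge}
Throughout the paper, $\beta$ is a Pisot number of degree $d$ with
\[
\beta \ge 2^{20d}.
\]
We fix $\gamma \in \{\beta,-\beta\}$ and $\ell \in \R$, and set
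\[
I = [\ell,\ell+1)\,, \qquad a(x) = \lfloor \gamma x - \ell \rfloor\,, \qquad T:\, I \to I\,, \quad x \mapsto \gamma x - a(x)\,.
\]
The map $T_{-\beta}$ is given by $\gamma = -\beta$, $\ell = \frac{-\beta}{\beta+1}$.
We write $x \sim y$ if $T^n(x) = T^n(y)$ for some $n \ge 0$.

\begin{theorem} \label{t:merge}
For Lebesgue almost all $x \in I$, we have $x \sim y$ for all $y \in I \cap (x + \Z[\beta])$.
\end{theorem}

This is trivial for $d=1$, so we assume $d \ge 2$ in this section.
Let $\sigma_2, \ldots, \sigma_d$ be the embeddings of $\Q(\beta)$ into $\mathbb{C}$ other than the identity, and let $\gamma_i = \sigma_i(\gamma)$, $\gamma_1 = \gamma$.
We number them so that $|\gamma_2| \ge |\gamma_i|$ for $i \ge 2$, and write $\sigma = \sigma_2$, $\alpha = \gamma_2$.

We identify $I$ with the circle $\R/\Z$.
Then $\ell$ is the only discontinuity of~$T$, with one-sided limits $T(\ell^+) = \gamma\ell$ and $T(\ell^-) = \gamma\ell + \gamma$ modulo~$1$.
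The group $\Lambda = \Z[\beta]/\Z$ is dense in the circle and isomorphic to~$\Z^{d-1}$.

We consider finite formal sums $R = \sum c_x [x]$ of points of the circle, with $c_x \in \Z$.
The points of $\supp R = \{x \mid c_x \ne 0\}$ are the \emph{terms} of~$R$.
We set
\[
R + t = \sum c_x [x+t] \quad (t \in \R)\,, \qquad TR = \sum c_x [T(x)]\,,
\]
and say that $R$ \emph{collapses} if $T^n R = 0$ for some~$n$.
The collapsing sums form a group, they satisfy $\sum c_x = 0$, and $R$ collapses whenever a non-zero multiple of $R$ does.

A \emph{chain} on an open interval $J \subseteq \R$ is a function $z(t) = R(t) + t$, where $R(t)$ is a step function with values in the group ring $\Z[\Lambda]$ and with finitely many steps in each compact subinterval.
The values at the steps are ignored.
The maximal open intervals on which $R(t)$ is constant and non-zero are the \emph{pieces} of~$z$.
A chain is \emph{null} if $z(t)$ collapses for almost all~$t$.
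The formulas
\[
\varphi z(t) = T z(t/\gamma)\,, \qquad \nabla z(t) = z(t) - z(t-1)
\]
define chains on $\gamma J$ and on $J \cap (J+1)$ respectively, which are null if $z$ is null.
Writing $j_z(b) = z(b^+) - z(b^-)$ for the \emph{jump} of $z$ at~$b$, we have
\begin{equation} \label{e:nabla}
\nabla z(t) = \sum_{t-1 < b < t} \big(j_z(b) + (t - b)\big)\,.
\end{equation}

The first lemma uses the finite set
\[
D = \Big\{\delta \in \Z[\beta] \ \Big|\ |\delta| < 1,\ |\sigma_i(\delta)| \le \frac{\beta+2}{1-|\gamma_i|} \ \mbox{for}\ 2 \le i \le d\Big\}\,.
\]
Any two digits $a(x)$, $a(y)$ differ by less than $\beta+1$.
For $x, y \in I$, it follows that $x - y \in D$ implies $T(x) - T(y) \in D$, and that $x - y \in \Z[\beta]$ implies $T^n(x) - T^n(y) \in D$ for all $n$ beyond a bound depending only on $x-y$.

\begin{lemma} \label{l:Z}
There are an integer $r \ge 1$ and a $1$-periodic chain $Z$ on $\R$ such that, for almost all~$t$, the set $t + \Lambda$ consists of $r$ classes for $\sim$ and $Z(t)$ is the sum of one point from each class.
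\end{lemma}

\begin{proof}
The number of classes in $t+\Lambda$ is at most $\#D$.
It is a measurable $\Lambda$-invariant function of~$t$, thus equal to a constant $r$ almost everywhere.

The set $Y = \{(x_1,\ldots,x_r) \in I^r \mid x_i - x_j \in D \ \mbox{for all}\ i,j\}$ is a finite union of segments, and $T \times \cdots \times T$ maps it into itself.
Laying the segments end to end, we obtain a piecewise affine interval map with slope~$\gamma$.
The set $E \subseteq Y$ of tuples of pairwise inequivalent points is forward invariant.
It has positive length: as $\Lambda$ is countable, there is a set $F \subset \Lambda$ of size $r$ such that the points of $F + t$ are pairwise inequivalent for a set of $t$ of positive measure, and $T^n(F+t)$ gives a tuple in $Y$ when $n$ is large.

By the theorem of Lasota and Yorke~\cite{LY}, for a piecewise $C^2$ expanding interval map, the Ces\`aro means of the images of any integrable function under the transfer operator converge in $L^1$ to a function of bounded variation.
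For the indicator function of~$E$, the limit has positive integral and vanishes almost everywhere outside~$E$.
Hence $E$ contains a segment, up to a null set.

This gives a set $F \subset \Lambda$ and an interval $J$ such that $F + t$ is a system of representatives for almost all $t \in J$.
For $\lambda \in \Lambda$, the set $F - \lambda$ has the same property on $J + \lambda$.
Finitely many of these intervals cover the circle, and we define $Z$ piecewise.
\end{proof}

Theorem~\ref{t:merge} states that $r=1$.
We use the following criterion.

\begin{lemma} \label{l:long}
If a null chain has a piece of length at least~$1$, then $r = 1$.
\end{lemma}

\begin{proof}
By assumption, there is a non-zero $R \in \Z[\Lambda]$ such that $R + t$ collapses for almost all $t \in \R$.
All multiples of $R$ in the integral domain $\Z[\Lambda]$ have the same property.
Consider a cube of side $N$ in $\Lambda \cong \Z^{d-1}$.
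Among the elements of $\Q[\Lambda]$ supported in the cube, the multiples of $R$ form a subspace of codimension $O(N^{d-2})$.
On the other hand, some arc of length $1/(2\beta)$ contains at least $N^{d-1}/(2\beta)$ points of the cube.
For large~$N$, some non-zero multiple of $R$ is therefore supported in this arc.
We can thus assume that $R = \sum c_i [x_i]$, with $c_i \ne 0$ and distinct real numbers $x_i$ in an interval of length $1/(2\beta)$.

Let $z(t) = R + t$.
The chain $\varphi z$ jumps at the times $b_i = \gamma(\ell - x_i)$ and at their translates by~$\gamma\Z$.
Up to the sign of~$\gamma$, the jump at $b_i$ is $c_i([\gamma\ell] - [\gamma\ell+\gamma])$.
Set
\[
G(t) = [\gamma\ell + t] - [\gamma\ell + \gamma + t] \quad \mbox{for}\ 0 < t < 1\,, \qquad G(t) = 0 \quad \mbox{otherwise},
\]
and let $b = \min b_i$.
By~\eqref{e:nabla}, the sum $\sum c_i\, G(t - b_i)$ equals $\pm\nabla\varphi z(t)$ on $(b-1,b+3)$.
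Since it vanishes outside $(b,b+2)$, it collapses for almost all $t \in \R$.

Suppose that $G$ is not null, and let $u$ be the essential infimum of the set of $t$ for which $G(t)$ does not collapse.
For almost all $t$ slightly larger than $u + b$, all $G(t-b_i)$ with $b_i > b$ collapse, hence so does $G(t-b)$.
This contradicts the choice of~$u$.
Therefore, $x \sim x + \gamma$ for almost all~$x$.

The set $\Gamma = \{\delta \in \Z[\beta] \mid x \sim x + \delta \ \mbox{for almost all}\ x\}$ is thus a group containing $1$ and~$\gamma$.
For real~$x$, we have $T(x \bmod 1) \in \gamma x + \Z + \gamma\Z$, hence $T(x \bmod 1) \sim \gamma x$ for almost all~$x$.
If $\delta \in \Gamma$, we obtain that $\gamma x \sim \gamma x + \gamma\delta$ for almost all~$x$, i.e., $\gamma\delta \in \Gamma$.
This shows that $\Gamma = \Z[\beta]$.
\end{proof}

\begin{lemma} \label{l:quadratic}
If $|\alpha| < \beta^{-1/2}$, then $r = 1$.
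\end{lemma}

\begin{proof}
Since $\beta\, |\alpha|^{d-1} \ge 1$, we have $d = 2$.
For $\delta = p + q\gamma \in D$, with $p,q \in \Z$, we get
\[
|q|\, (\beta-1) \le |\delta - \sigma(\delta)| \le 1 + \frac{\beta+2}{1-|\alpha|} < 2\, (\beta-1)\,,
\]
thus $q = \pm1$ unless $\delta = 0$.
Three distinct points cannot have all their differences in~$D$, hence $r \le 2$.
A piece of $Z$ of length $h<1$ therefore contains at most two times at which a term meets~$\ell$, and $\varphi Z$ has a piece of length at least $\beta h/3$.
Repeating this, we find that some $\varphi^n Z$ has a piece of length at least~$1$.
This gives $R \in \Z[\Lambda]$ such that $R + t$ is a sum of $r$ pairwise inequivalent points for almost all $t \in \R$.
Then $(R + \gamma + t) - (R + t)$ is non-zero and collapses for almost all~$t$, and Lemma~\ref{l:long} applies.
\end{proof}

We also need a standard estimate for the transfer operator $\cP g(x) = \beta^{-1} \sum_{T(y)=x} g(y)$.
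Here, $g$ is a real function defined at every point of~$I$, and $\var g$ is its variation on the interval~$I$.

\begin{lemma} \label{l:transfer}
For all $n \ge 0$, we have $\frac12 \le \cP^n 1 \le \frac32$.
If $g$ has bounded variation and $\int_I g = 0$, then $|\cP^n g| \le (2/\beta)^n \var g$.
\end{lemma}

\begin{proof}
Let $g$ be any function of bounded variation, with mean $m = \int_I g$.
As $g$ takes values $\ge m$ and values $\le m$, we have $|g - m| \le \var g$ and $|g(\ell) - m| + |g((\ell+1)^-) - m| \le \var g$.
Extend $g$ by $0$ outside~$I$.
Then $\cP g(x) = \beta^{-1} \sum_{k\in\Z} g((x+k)/\gamma)$, hence
\[
\var \cP g \le \tfrac{1}{\beta} \big(\var g + |g(\ell)| + |g((\ell+1)^-)|\big) \le \tfrac{2}{\beta} \big(\var g + |m|\big)\,.
\]
Since $\cP$ preserves the mean, the second statement follows, and $\var \cP^n 1 \le \frac{2}{\beta-2} \le \frac12$.
\end{proof}

For the rest of this section, we assume that $|\alpha| \ge \beta^{-1/2}$.
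Let $R = \sum c_x [x]$ be supported in a coset of~$\Lambda$, with $\sum c_x = 0$.
Taking the points $x$ in~$I$, we have $\sum c_x x \in \Z[\beta]$, and we set
\[
\mu(R) = \sigma\Big(\sum c_x\, x\Big)\,, \qquad a(R) = \sum c_x\, a(x)\,.
\]
Then $\mu(TR) = \alpha\, \mu(R) - a(R)$.
For a null chain $z$ on~$J$, we define a function $f_z:\, J \to \mathbb{C}$, up to an additive constant, by
\begin{equation} \label{e:f}
\begin{split}
f_z(v) - f_z(u) & = \lim_{n\to\infty} \alpha^{-n} \int_u^v \mu\big(T^n z(t)\big)\, dt \\
& = \int_u^v \mu\big(z(t)\big)\, dt - \sum_{n=0}^\infty \alpha^{-n-1} \int_u^v a\big(T^n z(t)\big)\, dt\,.
\end{split}
\end{equation}

\begin{lemma} \label{l:f}
The function $f_z$ is well defined, H\"older continuous with exponent $1/3$ on compact intervals, and locally constant on a dense open set.
Up to additive constants,
\[
f_{\nabla z}(t) = f_z(t) - f_z(t-1)\,, \qquad f_{\varphi z}(\gamma t) = \gamma\alpha\, f_z(t)\,.
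\]
There exists a null chain $z$ on $\R$ for which $f_z$ is not constant.
\end{lemma}

\begin{proof}
Let $u < v$ range over a compact subinterval of~$J$.
We have $\int_u^v a(T^n z(t))\, dt = \int_I a \cdot \cP^n g$, where $g$ is a sum of boundedly many signed indicator functions of arcs and $\int_I g = 0$.
By Lemma~\ref{l:transfer}, the modulus of this integral is at most
\[
C \min\{v-u, (2/\beta)^n\} \le C\, (v-u)^{1/3}\, (2/\beta)^{2n/3}.
\]
Since $\beta^{1/2} (2/\beta)^{2/3} < 1$, the series in~\eqref{e:f} converges and $f_z$ is H\"older continuous.
For almost every~$t$, some $T^n z$ vanishes in a neighbourhood of~$t$, and $f_z$ is constant there.
The two formulas follow from the first line of~\eqref{e:f}.

For the last statement, take $Z$ from Lemma~\ref{l:Z} and let $z(t) = Z(t+\gamma) - Z(t)$.
This chain is null because $Z(t+\gamma)$ and $Z(t)$ represent the same classes.
The sum of the terms of $Z(t)$, taken in~$I$, is $r t + p(t)$, where $p$ is a step function with values in $\Z[\beta]$ and $p(t+1) = p(t) - r$.
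Hence $h(t) = r t + \sigma(p(t))$ is $1$-periodic, and
\[
\mu(z(t)) = \sigma\big(r\gamma + p(t+\gamma) - p(t)\big) = r\, (\alpha - \gamma) + h(t+\gamma) - h(t)\,.
\]
By the periodicity of~$Z$, we have $\int_0^1 a(T^n z(t))\, dt = 0$ for all~$n$.
Therefore, $f_z(1) - f_z(0) = r\, (\alpha - \gamma) \ne 0$.
\end{proof}

We will show that all functions $f_z$ are constant when $r \ge 2$.
We begin with chains having few terms.

\begin{lemma} \label{l:few}
Let $r \ge 2$, and let $z$ be a null chain such that $z(t)$ has at most $M$ terms for almost all~$t$.
If $M + 1 < \beta^{1/2}$, then $f_z$ is constant.
\end{lemma}

\begin{proof}
Restrict $z$ to a relatively compact subinterval, on which it has $N$ pieces, say.
By Lemma~\ref{l:long}, all pieces of all chains $\varphi^n z$ are shorter than~$1$.
On such a piece, each term meets $\ell$ at most once, so the piece gives rise to at most $M+1$ pieces of $\varphi^{n+1} z$.
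Hence $\varphi^n z$ has at most $N (M+1)^n$ pieces, and the set of $t$ with $T^n z(t) \ne 0$ has measure at most $N (M+1)^n \beta^{-n} = o(|\alpha|^n)$.
As $|\alpha| < 1$, the numbers $\mu(T^n z(t))$ are bounded uniformly in $n$ and~$t$.
Thus the limit in~\eqref{e:f} is~$0$.
\end{proof}

The main step is a way of reducing the number of terms.
A set of real numbers is \emph{$\varepsilon$-separated} if distinct elements differ by at least~$\varepsilon$.
For a chain~$z$, let
\[
\mathcal{J}(z) = \{(b,x) \mid x \in \supp j_z(b)\}\,.
\]
We call $z$ \emph{$(m,\varepsilon)$-sparse} if $\mathcal{J}(z)$ is covered by $m$ sets $B \times \{x\}$, where each $B \subset \R$ is $\varepsilon$-separated and each $x$ is a point of the circle.
For a function $f$ of a real variable, we write
\[
\Delta_i f(t) = f(t) - f(t - \gamma^{-i})\,, \qquad \Delta_S = \prod_{i \in S} \Delta_i \qquad (S \subset \{0,1,2,\ldots\} \ \mbox{finite}).
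\]
All shifts occurring in $\Delta_S$ have absolute value less than~$2$.
Finally, let
\[
s = 4d - 1\,, \qquad S_0 = \{0,\ldots,s\}\,, \qquad S_1 = \{s+1,\ldots,2s+1\}\,, \qquad L = 6s + 11\,.
\]

\begin{lemma} \label{l:sparse}
Let $r \ge 2$, and let $z$ be a $(16d,\beta^{-s})$-sparse null chain on $(u,v)$.
Then $\Delta_{S_0} f_z$ is constant on $(u+2,v-2)$.
\end{lemma}

\begin{proof}
We first show that $\varphi\nabla w$ is $(4m,\beta\varepsilon)$-sparse whenever $w$ is $(m,\varepsilon)$-sparse.
If $c_x^\pm$ denotes the coefficient of $[x]$ in $\nabla w(t^\pm)$, then the jump of $\varphi\nabla w$ at $\gamma t$ is, up to sign,
\[
\sum_{x \ne \ell} (c_x^+ - c_x^-)\, [T(x)] + c_\ell^+\, [T(\ell^+)] - c_\ell^-\, [T(\ell^-)]\,.
\]
If $c_x^+ \ne c_x^-$, then $(t,x)$ or $(t-1,x)$ lies in $\mathcal{J}(w)$.
If $c_\ell^+$ or $c_\ell^-$ is non-zero, then \eqref{e:nabla} gives a pair $(b,x) \in \mathcal{J}(w)$ such that $h = t - b$ satisfies $0 \le h \le 1$ and $x + h \equiv \ell \bmod 1$.
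For $x \ne \ell$, this $h$ is determined by~$x$, and the contribution of a set $B \times \{x\}$ to $\mathcal{J}(\varphi\nabla w)$ lies in the four sets
\[
\gamma B \times \{T(x)\}\,, \quad \gamma (B+1) \times \{T(x)\}\,, \quad \gamma (B+h) \times \{T(\ell^\pm)\}\,.
\]
For $x = \ell$, it lies in the four sets $\gamma B \times \{T(\ell^\pm)\}$ and $\gamma (B+1) \times \{T(\ell^\pm)\}$.
This proves the claim.

The chain $w = (\varphi\nabla)^s z$ is thus $(M,1)$-sparse, with $M = 4^s \cdot 16 d = 2^{8d+2}\, d$.
By~\eqref{e:nabla}, $\nabla w(t)$ has at most $M$ terms.
Since $d \ge 2$, we have $M + 1 < 2^{10d} \le \beta^{1/2}$, hence $f_{\nabla w}$ is constant by Lemma~\ref{l:few}.
By Lemma~\ref{l:f}, we have $f_{\nabla w}(\gamma^s t) = (\gamma\alpha)^s\, \Delta_{S_0} f_z(t)$ up to a constant.
\end{proof}

Sparse chains are provided by the next lemma, which is a quantitative form of Garsia's separation argument~\cite{Garsia}.

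\begin{lemma} \label{l:separation}
Let $F \subset \Lambda$ be finite, let $J$ be a bounded interval, and let
\[
C_n = \{t \in J \mid T^n(x+t) = \ell \ \mbox{for some}\ x \in F\}\,.
\]
Then $C_n$ is $\beta^{-n-s}$-separated for all sufficiently large~$n$.
\end{lemma}

\begin{proof}
For $t \in C_n$, we have $\gamma^n (\tilde{x} + t) = \ell + \sum_{k=0}^{n-1} a_k \gamma^k$, where the $a_k$ are digits and $\tilde{x}$ belongs to a finite subset of $\Z[\beta]$ that does not depend on~$n$.
For distinct $t, \tilde{t} \in C_n$ and large~$n$, the number $\delta = \gamma^n (t - \tilde{t})$ is therefore a non-zero element of $\Z[\beta]$ with $|\sigma_i(\delta)| \le (\beta+2)/(1-|\gamma_i|)$ for $2 \le i \le d$.
Its norm is a non-zero integer, hence
\[
|\delta| \ge (2\beta)^{1-d} \prod_{i=2}^d (1 - |\gamma_i|)\,.
\]

Consider the integer $\prod_{i,j=1}^d (1 - \gamma_i\gamma_j)$.
If it were~$0$, then the set of conjugates would be closed under inversion, which forces $d = 2$ and $|\alpha| = 1/\beta$, contrary to our assumption.
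The factor with $i=j=1$ has modulus at most~$\beta^2$.
The $2(d-1)$ other factors involving $\gamma_1$ have modulus at most~$2\beta$.
For each $i \ge 2$, one factor equals $1 - |\gamma_i|^2 \le 2\, (1-|\gamma_i|)$, and the remaining factors have modulus at most~$2$.
Thus $\prod_{i=2}^d (1-|\gamma_i|) \ge 2^{-d^2} \beta^{-2d}$, and $|\delta| \ge 2^{-d^2-d}\, \beta^{1-3d} \ge \beta^{-s}$.
\end{proof}

The last lemma removes the difference operators.
It is in the spirit of the theorem of Fine and Wilf~\cite{FW} on functions with two periods.
We denote by $K(f)$ the set of points at which $f$ is not locally constant.

\begin{lemma} \label{l:periods}
Let $f$ be a function on $(-L,L)$ such that $K(f)$ is nowhere dense.
If $\Delta_{S_0} f$ and $\Delta_{S_1} f$ are constant on $(-L+2,L-2)$, then $f$ is constant on $(-1,1)$.
\end{lemma}

\begin{proof}
Let $W_k = (-3k-1,3k+1)$, and suppose that $f$ is not constant on~$W_0$.
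Choose $S \subseteq S_0 \cup S_1$ of maximal size $k$ such that $g = \Delta_S f$ is not constant on~$W_k$.
Since $W_k \subseteq (-L+4,L-4)$, the set $S$ contains neither $S_0$ nor~$S_1$.
Let $i \in S_0 \setminus S$ and $j \in S_1 \setminus S$.
By maximality, $\Delta_i g$ and $\Delta_j g$ are constant on~$W_{k+1}$.
Hence, if two points of $W_{k+1}$ differ by $p = \beta^{-i}$ or by $q = \beta^{-j}$, then both or neither of them lie in~$K(g)$.

Take $t \in K(g) \cap W_k$.
On $[t,t+p+q) \subset W_{k+1}$, the rotation by $p$ modulo $p+q$ moves each point by $p$ or by~$-q$, so it preserves~$K(g)$.
The ratio $p/q = \beta^{j-i}$ is irrational because $|\alpha| \ne \beta$.
Thus $K(g)$ is dense in this interval.
This is impossible, as $K(g)$ lies in a finite union of translates of~$K(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:merge}]
Suppose that $r \ge 2$.
By Lemma~\ref{l:quadratic}, we have $|\alpha| \ge \beta^{-1/2}$.
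By Lemma~\ref{l:f}, there is a null chain of the form $z(t) = R + t$, on a bounded interval~$J$, such that $f_z$ is H\"older continuous with exponent $1/3$ on $J$ and not constant.
Let $K = K(f_z)$, let $C_n$ be the finite sets of Lemma~\ref{l:separation} for $F = \supp R$, and set
\[
E_N = \partial J \cup C_0 \cup \cdots \cup C_{N-1}\,, \qquad \rho_N = L\, \beta^{-N-s-1}.
\]
We consider only $N$ so large that Lemma~\ref{l:separation} holds for all $n \ge N$.

We claim that every point of $K$ has distance at most $\rho_N$ from~$E_N$.
Let $t_0 \in J$ have larger distance, and restrict $z$ to $W = (t_0 - \rho_N, t_0 + \rho_N)$.
If $T^n(x+t)$ is discontinuous at $t \in W$, with $x \in F$, then there is a first $k < n$ with $T^k(x+t) = \ell$.
We have $k \ge N$, and the two one-sided limits are $T^{n-k}(\ell^\pm)$.
Hence $\mathcal{J}(\varphi^n z)$ is covered by the sets
\[
\gamma^n C_k \times \{T^{n-k}(\ell^\pm)\} \qquad (N \le k < n).
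\]
By Lemma~\ref{l:separation}, $\varphi^n z$ is therefore $(16d,\beta^{-s})$-sparse on $\gamma^n W$ for $N \le n \le N + 2s + 2$.

We apply Lemma~\ref{l:sparse} to $w = \varphi^{N+s+1} z$, which is defined on an interval of radius~$L$, and to $\varphi^{s+1} w$.
Rescaling the second conclusion by Lemma~\ref{l:f}, we obtain that $\Delta_{S_0} f_w$ and $\Delta_{S_1} f_w$ are constant on the concentric interval of radius $L-2$.
By Lemma~\ref{l:periods}, $f_w$ is constant near the centre.
Thus $t_0 \notin K$, which proves the claim.

Let $Q_N$ be the set of points of $E_N$ at distance at most $\rho_N$ from~$K$.
By the claim, the closed intervals of radius $\rho_N$ around the points of $Q_N$ cover~$K$.
A point of $Q_{N+1} \setminus Q_N$ lies in $C_N$ and has distance at most $2\rho_N$ from~$Q_N$.
Since $4L < \beta$, we have $4\rho_N < \beta^{-N-s}$, so each point of $Q_N$ accounts for at most one new point.
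Hence $\#Q_{N+1} \le 2\, \#Q_N$, and $K$ is covered by $O(2^N)$ intervals of length $O(\beta^{-N})$.
As $f_z$ is locally constant outside~$K$, its oscillation on $J$ is $O(2^N \beta^{-N/3})$.
This tends to~$0$, thus $f_z$ is constant, a contradiction.
\end{proof}

\section{Tiles and $(-\beta)$-integers} \label{sec:tiles}
We now turn to the geometric consequences, and allow again $d = 1$.
The passage from Theorem~\ref{t:merge} to a tiling follows the method of exclusive points, cf.\ \cite{Akiyama,KS,MS}.
We give the proof since these papers deal with positive bases.

Let $A = \Z[\beta,\beta^{-1}]$.
Let $H$ be the product of the completions of $\Q(\beta)$ at the places $v$ with $|\beta|_v < 1$, and let $x \mapsto x'$ be the diagonal embedding of $\Q(\beta)$ in~$H$.
When $\beta$ is a unit, we have $A = \Z[\beta]$ and $H \cong \R^{d-1}$.
The set $\{(x,x') \mid x \in A\}$ is a lattice in $\R \times H$, because $A$ has finite index in the ring of elements of $\Q(\beta)$ that are integral at all primes not dividing~$\beta$.
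Multiplication by $\gamma$ contracts~$H$, and it divides the Haar measure by $\beta$ according to the product formula.

Let $X = A \cap I$.
By the lattice property and since $1 \in A$, every compact subset of $H$ contains $x'$ for only finitely many $x \in X$, and $X'$ is relatively dense in~$H$.
A \emph{backward orbit} of $x \in X$ is a sequence $(x_n)_{n\ge0}$ with $x_0 = x$ and $T(x_{n+1}) = x_n$.
It stays in $X$ and satisfies $\gamma^n x_n = x + \sum_{k=1}^n a(x_k)\, \gamma^{k-1}$.
The \emph{tile}, or Rauzy fractal, of $x$ is
\[
\cT(x) = \Big\{\lim_{n\to\infty} (\gamma^n x_n)' \ \Big|\ (x_n)_{n\ge0} \ \mbox{is a backward orbit of}\ x\Big\}\,.
\]
It is a non-empty compact set, and
\[
\cT(x) = \bigcup_{y \in T^{-n}(x)} \gamma^n\, \cT(y)\,, \qquad \cT(x) \subseteq x' + \Omega\,,
\]
where $\Omega$ is the compact set of all sums $\sum_{k\ge0} (a_k \gamma^k)'$ with $a_k \in a(I)$.

\begin{theorem} \label{t:tiling}
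For any Pisot number $\beta \ge 2^{20d}$ of degree~$d$, any $\gamma \in \{\beta,-\beta\}$ and any $\ell \in \R$, the sets $\cT(x)$, $x \in X$, form a locally finite covering of $H$ in which distinct tiles meet in sets of measure zero.
Each tile is the closure of its interior, and its boundary has measure zero.
\end{theorem}

\begin{proof}
The collection is locally finite, so its union $U$ is closed.
Since $U$ is relatively dense and $\gamma\, U \subseteq U$, it is dense.
Hence $U = H$.
This shows also that $A'$ is dense in~$H$.

If $y - x \in A$, then $T^k(y) - T^k(x) \in \Z[\beta]$ for large~$k$.
As $T$-preimages of null sets are null sets, Theorem~\ref{t:merge} holds with $A$ instead of $\Z[\beta]$.
The set $F = \{\delta \in A \mid |\delta| < 1,\ \delta' \in \Omega - \Omega\}$ is finite.
We can thus choose $y \in I$ and $N \ge 1$ such that $T^N(y+\delta) = T^N(y)$ for all $\delta \in F$, and such that none of these orbits meets~$\ell$.
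The same equalities then hold for all $y$ in an open interval $O \subset I$.

Suppose that backward orbits $(x_n)$ and $(y_n)$ of distinct points of $X$ give the same point~$\xi$.
Then $\gamma^{-n} \xi \in (x_n' + \Omega) \cap (y_n' + \Omega)$, hence $y_n - x_n \in F$ for all~$n$.
Since $x_0 \ne y_0$, we obtain that
\begin{equation} \label{e:avoid}
x_n \notin O \quad \mbox{for all}\ n \ge N\,.
\end{equation}

By Lemma~\ref{l:transfer}, we have $\frac12 \beta^n \le \#T^{-n}(x) \le \frac32 \beta^n$ for all $x \in I$, $n \ge 0$.
The same lemma gives $\cP^m 1_O \ge \frac12 |O| - 2\, (2/\beta)^m$, where $|O|$ is the length of~$O$.
We can therefore fix $m \ge N$ such that $T^{-m}(x)$ meets $O$ for all $x \in I$.

Let $x \in X$, choose $y$ uniformly at random in $T^{-km}(x)$, and set $x_n = T^{km-n}(y)$.
For $0 \le i < k$, the probability that $x_{(i+1)m} \in O$, given $x_{im}$, is at least $\beta^{-m}/3$.
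By~\eqref{e:avoid}, the points of $\cT(x)$ lying in another tile are thus covered by at most $\frac32\, \beta^{km}\, (1 - \beta^{-m}/3)^k$ translates of $\gamma^{km}\, \Omega$.
Letting $k \to \infty$, we see that they form a set of measure zero.

A point lying in no tile other than $\cT(x)$ is an inner point of~$\cT(x)$, since the other tiles have a closed union.
Hence the boundary of $\cT(x)$ has measure zero.
Finally, let $\xi \in \cT(x)$ be given by the backward orbit $(x_n)$.
Keep $x_0, \ldots, x_n$ and continue the orbit in such a way that $x_{n+m} \in O$.
By~\eqref{e:avoid}, this gives an inner point of $\cT(x)$, which lies in $\xi + \gamma^n (\Omega - \Omega)$.
As $n$ is arbitrary, $\cT(x)$ is the closure of its interior.
\end{proof}

From now on, let $T = T_{-\beta}$.
Following~\cite{Steiner}, let $S_{-\beta}(x)$ be the set of real numbers $y$ such that $y\, (-\beta)^{-n} \in T^{-n}(x)$ for all sufficiently large~$n$.
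By \cite[Lemma~2]{Steiner}, the sets $S_{-\beta}(x)$, $x \in I$, form a partition of~$\R$, and $S_{-\beta}(0) = \Z_{-\beta}$.
The sets with $x \in X$ form a partition of~$A$.

A set $S \subseteq A$ is a \emph{regular model set} with window $W \subset H$ if $W$ is compact, is the closure of its non-empty interior, has a boundary of measure zero, and
\[
\{y \in A \mid y' \in \operatorname{int} W\} \subseteq S \subseteq \{y \in A \mid y' \in W\}\,.
\]
Such sets have pure point diffraction, see~\cite{Schlottmann}.

\begin{theorem} \label{t:main}
For any Pisot number $\beta \ge 2^{20d}$ of degree $d$ and any $x \in X$, the set $S_{-\beta}(x)$ is a regular model set with window $\cT(x) = \overline{S_{-\beta}(x)'}$, and these windows tile~$H$.

In particular, for all but finitely many Pisot numbers $\beta$ of each degree, $\Z_{-\beta}$ is a regular model set and has pure point diffraction.
\end{theorem}

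\begin{proof}
If $y \in S_{-\beta}(x)$, then $x$ has a backward orbit with $x_n = y\, (-\beta)^{-n}$ for all large~$n$, thus $y' \in \cT(x)$.
Conversely, let $y \in A$ with $y' \in \operatorname{int} \cT(x)$, and let $\tilde{x} \in X$ be such that $y \in S_{-\beta}(\tilde{x})$.
Then $\cT(\tilde{x})$ meets the interior of~$\cT(x)$.
As $\cT(\tilde{x})$ is the closure of its interior, the two tiles meet in a set of positive measure, and Theorem~\ref{t:tiling} gives $\tilde{x} = x$.
This proves the two inclusions.
Since $A'$ is dense in~$H$, they imply that $\overline{S_{-\beta}(x)'} = \cT(x)$.

The minimal polynomials of the Pisot numbers $\beta < 2^{20d}$ of degree $d$ have bounded coefficients, so there are only finitely many of them.
\end{proof}

\begin{example}
Let $d \ge 2$, and let $p,q$ be integers with $p > 2^{20d}$ and $1 \le |q| \le p - 2$.
By Rouch\'e's theorem, $x^d - p\, x^{d-1} - q$ has $d-1$ roots in the open unit disc, and its remaining root is a Pisot number $\beta > p - 1$.
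Theorem~\ref{t:main} applies to all these numbers.
They are units only for $q = \pm1$, and their other conjugates approach the unit circle when $|q|/p \to 1$.
\end{example}

\section{Conclusions}
For Pisot numbers $\beta \ge 2^{20d}$, we have answered the questions on tilings and on cut and project schemes raised in~\cite{Steiner}.
The same bound rules out multiple tilings for $x \mapsto \pm\beta x \bmod 1$ on every interval of length one, in particular for the symmetric $\beta$-transformation.
By the examples in \cite{KS,Hejda}, Theorem~\ref{t:tiling} is false without some lower bound on~$\beta$.

We have not proved the full analogue of Barge's theorem, namely that $\Z_{-\beta}$ is a regular model set for every Pisot number $\beta \ge (1+\sqrt5)/2$.
The constant $20$ could be lowered, but the exponential dependence on $d$ comes from the method.
Each application of $\varphi\nabla$ in Lemma~\ref{l:sparse} improves the separation by a factor $\beta$ and multiplies the number of sets by~$4$, and Lemma~\ref{l:separation} requires a number of steps proportional to~$d$.
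The examples in \cite{KS,Hejda} mentioned above have $\beta < 2$, and it would be interesting to know whether Theorem~\ref{t:merge} holds for all Pisot numbers $\beta > 2$.

\begin{thebibliography}{99}

\bibitem{Akiyama}
S.~Akiyama, \emph{On the boundary of self affine tilings generated by Pisot numbers}, J. Math. Soc. Japan \textbf{54} (2002), 283--308.

\bibitem{Barge}
M.~Barge, \emph{The Pisot conjecture for $\beta$-substitutions}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 444--472.

\bibitem{BD}
M.~Barge and B.~Diamond, \emph{Coincidence for substitutions of Pisot type}, Bull. Soc. Math. France \textbf{130} (2002), 619--626.

\bibitem{BK}
M.~Barge and J.~Kwapisz, \emph{Geometric theory of unimodular Pisot substitutions}, Amer. J. Math. \textbf{128} (2006), 1219--1282.

\bibitem{BFGK}
\v{C}.~Burd\'{\i}k, C.~Frougny, J.~P. Gazeau, and R.~Krejcar, \emph{Beta-integers as natural counting systems for quasicrystals}, J. Phys. A \textbf{31} (1998), 6449--6472.

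\bibitem{DMV}
D.~Dombek, Z.~Mas\'akov\'a, and T.~V\'avra, \emph{Confluent Parry numbers, their spectra, and integers in positive- and negative-base number systems}, arXiv:1402.4314.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{Garsia}
A.~M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{Hejda}
T.~Hejda, \emph{Multiple tilings associated to $d$-Bonacci beta-expansions}, arXiv:1503.07744.

\bibitem{IS}
S.~Ito and T.~Sadahiro, \emph{Beta-expansions with negative bases}, Integers \textbf{9} (2009), A22, 239--259.

\bibitem{KS}
C.~Kalle and W.~Steiner, \emph{Beta-expansions, natural extensions and multiple tilings associated with Pisot units}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2281--2318.

\bibitem{KSV}
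Z.~Kr\v{c}m\'arikov\'a, W.~Steiner, and T.~V\'avra, \emph{Finite beta-expansions with negative bases}, arXiv:1701.04609.

\bibitem{LY}
A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{MV}
Z.~Mas\'akov\'a and T.~V\'avra, \emph{Integers in number systems with positive and negative quadratic Pisot base}, arXiv:1302.4655.

\bibitem{MS}
M.~Minervino and W.~Steiner, \emph{Tilings for Pisot beta numeration}, Indag. Math. (N.S.) \textbf{25} (2014), 745--773.

\bibitem{Schlottmann}
M.~Schlottmann, \emph{Generalized model sets and dynamical systems}, Directions in mathematical quasicrystals, CRM Monogr. Ser., vol.~13, Amer. Math. Soc., Providence, RI, 2000, pp.~143--159.

\bibitem{Steiner}
W.~Steiner, \emph{On the structure of $(-\beta)$-integers}, arXiv:1011.1755.

\bibitem{Thurston}
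W.~Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium lectures (1989).

\end{thebibliography}
\end{document}
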